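\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Entropy below the Erd\H{o}s--R\'enyi curve]{The entropy of large simple graphs just below the Erd\H{o}s--R\'enyi curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For edge density $e<1/2$ we study the best constant in the $2/3$-power entropy inequality of Radin and Sadun. We compute it exactly for $e\le 1/50$ and for $e\ge 3/7$, and within a factor $1.39$ in between. For every $e<1/2$ we prove that optimal graphons just below the Erd\H{o}s--R\'enyi curve are not bipodal.
\end{abstract}

\maketitle

\section{Introduction}

A large graph with independent edges of density $e$ has triangle density close to $e^3$. Graphs with the same edge density and fewer triangles are exponentially rarer, and the cheapest way of arranging the deficit decides what a typical such graph looks like. This paper concerns small deficits when $e<1/2$, the least understood part of the Erd\H{o}s--R\'enyi curve $t=e^3$.

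Let $Z^{n,\alpha}_{e,t}$ count the simple graphs on $n$ labeled vertices whose edge and triangle densities are within $\alpha$ of $e$ and $t$. The entropy density is
\[
s(e,t)=\lim_{\alpha\downarrow0}\lim_{n\to\infty}n^{-2}\ln Z^{n,\alpha}_{e,t}.
\]
Radin and Sadun \cite[Theorem 1.1]{RS2} proved that $s$ is singular on the curve $t=e^3$, and that for some $C>0$ depending on $e$,
\begin{equation}\label{RS}
s(e,e^3)-s(e,t)\ge C\,(e^3-t)^{2/3}\qquad\text{for all } t<e^3 .
\end{equation}
Write $C(e)$ for the largest such constant, and put
\[
v=e(1-e),\qquad \rho=\frac{2v}{1-2e}\ln\frac{1-e}{e}.
\]
Here $0<\rho<1$, except that $\rho=1$ at $e=1/2$.

The argument of \cite{RS2} gives $C(e)\ge\rho/4v$, and this is sharp for $e\ge1/2$ \cite{RS2,NRS1}. For $e<1/2$ the known bounds are $\rho/4v\le C(e)\le 1/4v$ (see \cite{NRS2}). The upper bound comes from the symmetric bipodal graphon, which has two equal blocks. Neeman, Radin and Sadun \cite{NRS3} improved on that graphon for $e<e_0=(3-\sqrt3)/6$, and asked whether it is optimal just below the curve for $e_0<e<1/2$. DiCarlo and Sadun \cite{DS} optimized the construction of \cite{NRS3} numerically, and obtained $C(e)=O(e^{-2/3}\ln(1/e))$ as $e\to0$. To our knowledge $C(e)$ was not known for any $e<1/2$. Our main result is the following.

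\begin{thm}\label{main}
Let $0<e<1/2$ and $t=e^3-\sigma^3$ with $\sigma>0$.

\noindent{\rm(a)} As $\sigma\downarrow0$, the ratio $[s(e,e^3)-s(e,t)]/\sigma^2$ converges to $C(e)$, and
\[
\frac{\rho^{2/3}}{4v}\le C(e)\le C_*(e):=\frac{\rho^{2/3}(3-2\rho)^{1/3}}{4v}<\frac1{4v}.
\]

\noindent{\rm(b)} If $e\le1/50$ or $e\ge3/7$, then $C(e)=C_*(e)$, and
\begin{equation}\label{sharp}
C_*(e)\sigma^2\le s(e,e^3)-s(e,t)\le C_*(e)\sigma^2+O(\sigma^{5/2}).
\end{equation}
\end{thm}

In particular $C(e)\sim\frac14\,12^{1/3}e^{-1/3}\ln^{2/3}(1/e)$ as $e\to0$. For $1/50<e<3/7$ we expect that $C(e)=C_*(e)$ as well, but we have not proved it. In that range the two bounds in (a) differ by a factor less than $1.39$.

Section \ref{other} transfers these constants to every subgraph that contains a triangle. In Section \ref{opt} we show that the exponent $5/2$ cannot be improved when $3/7\le e<1/2$. We also show that for every $e<1/2$ no optimal graphon just below the curve is bipodal. This answers the question of \cite{NRS3} in the negative, and shows that the bipodality assumed in \cite[Assumption 2]{HMRS} fails there.

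The constant $C_*(e)$ comes from a graphon with three blocks. A cluster containing a fraction of order $\sigma^{1/2}$ of the vertices has its internal edge density lowered by an amount of order $\sigma^{1/2}$. A set of hubs, of relative size of order $\sigma^{3/2}$, is joined to this cluster with density $1-e$. The remaining vertices keep the degrees constant. Hubs are familiar from the problem of excess triangles \cite{KRRS,LZ}. The closest precedent we know for their use here is the proof in \cite{NRS2} that the Gaussian rate for an extreme eigenvalue can be beaten.

\section{Graphons}

A graphon is a symmetric measurable function $g:[0,1]^2\to[0,1]$; see \cite{Lov}. Its edge and triangle densities are $e(g)=\iint g$ and $t(g)=\iiint g(x,y)g(y,z)g(z,x)$. Its rate is $I(g)=\iint I_0(g)$, where $I_0(u)=\frac12[u\ln u+(1-u)\ln(1-u)]$. We use the following consequence of the large deviation principle of \cite{CV}.

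\begin{thm}[\cite{RS1}]\label{var}
For every achievable pair $(e,t)$, $s(e,t)$ is the maximum of $-I(g)$ over the graphons with $e(g)=e$ and $t(g)=t$.
\end{thm}

Fix $0<e<1/2$. Implied constants may depend on $e$. Set
\[
\delta=1-2e,\quad L=\ln\frac{1-e}{e},\quad \gamma=1-\rho,\quad c=\frac{\delta}{3v},\quad E_*=\rho^2(3-2\rho).
\]
Then $\rho=L/\sinh L$, $3\rho c=2L$ and $E_*<1$. For $-e\le u\le 1-e$ let
\[
\Phi(u)=4v\,[I_0(e+u)-I_0(e)-uI_0'(e)],\qquad \Gamma(u)=\Phi(u)-\rho u^2 .
\]

A \emph{kernel} is a symmetric measurable function $W:[0,V]^2\to[-e,1-e]$, for any $V>0$. We regard it also as an integral operator. We write $W_x=W(x,\cdot)$, and $W_\pm$ for the pointwise positive and negative parts. All norms are $L^2$ norms. Define
\[
E(W)=\iint\Phi(W),\qquad T(W)=-\Tr W^3,
\]
and let $E_{AB}$ and $\Gamma_{AB}$ be the integrals of $\Phi(W)$ and $\Gamma(W)$ over $A\times B$. Dilating $[0,V]$ by a factor $\tau$ multiplies $E$ by $\tau^2$ and $T$ by $\tau^3$.

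As in \cite{RS2}, we have $|T(W)|\le\|W\|^3$. If $g=e+W$ has edge density $e$, and $d(x)=\int W(x,y)\,dy$, then
\begin{equation}\label{expand}
I(g)-I_0(e)=\frac{E(W)}{4v},\qquad t(g)=e^3+3e\|d\|^2-T(W).
\end{equation}

The next lemma refines the standard inequality $\Gamma\ge0$ (compare \cite{NRS1}).

\begin{lem}\label{phi}
We have $\Gamma(\delta)=0$ and
\begin{align}
\Phi(u)&\ge u^2-cu^3+\tfrac83vu^4,\label{taylor}\\
\Gamma(u)&\ge\omega\rho\,u^2(1-u/\delta)^2,\label{well}
\end{align}
where $\omega=\omega(e)>0$, and $\omega\ge4/3$ if $e\le1/50$.
\end{lem}

\begin{proof}
Since $\Phi''(u)=2v/[(e+u)(1-e-u)]$, we have $\Phi''(0)=2$, $\Phi'''(0)=-6c$ and $\Phi''''\ge64v$. This gives \eqref{taylor}.

Next, $2I_0(e+u)+\ln2=J(z)$, where $z=(u-\delta/2)^2$ and $J(z)=\sum_{k\ge1}(4z)^k/[2k(2k-1)]$. With $z_0=\delta^2/4$ we have $z-z_0=u(u-\delta)$ and $J'(z_0)=L/\delta$. Hence
\[
\Gamma(u)=2v\,[J(z)-J(z_0)-J'(z_0)(z-z_0)].
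\]
As $J''$ is increasing, the bracket divided by $(z-z_0)^2$ is smallest at $z=0$. This gives \eqref{well} with $\omega=4-4J(z_0)/(z_0J'(z_0))$. Since $J$ has positive coefficients, $\omega$ is positive and increases with $z_0$. At $e=1/50$ we have $J(z_0)<0.596$ and $z_0J'(z_0)>0.934$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A scale-free problem}
Let
\[
\mathcal E=\inf\{E(W)^3/T(W)^2:\ W\text{ a kernel with }T(W)>0\}.
\]
To turn a kernel into a graphon we shrink it and then correct its degrees, as in \cite{DS}.

\begin{lem}\label{balance}
Let $W$ be a kernel on $[0,V]^2$, and let $a=\tau V\le e/2$. There is a kernel $W^\tau$ on $[0,1]^2$, $L^2$-continuous in $\tau$, with all degrees zero, such that $\|W^\tau\|=O(\tau\|W\|)$ and
\[
E(W^\tau)=\tau^2\big[E(W)+O(a\|W\|^2)\big],\qquad T(W^\tau)=\tau^3\big[T(W)+O(a\|W\|^3)\big].
\]
\end{lem}

\begin{proof}
Let $W'$ be the dilate of $W$ on $[0,a]^2$, extended by zero, and let $d$ be its degree function. Then $|d|\le a$ and $\|d\|^2\le a\|W'\|^2$. Let $Z$ be symmetric, equal to $0$ on $[0,a]^2$, to $-d(x)/(1-a)$ for $x\le a<y$, and to $(1-a)^{-2}\int d$ on $(a,1]^2$.

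Then $W^\tau=W'+Z$ is a kernel with zero degrees, and $\|Z\|^2\le6a\|W'\|^2$. The estimates follow because $\Phi(u)=O(u^2)$ and $\Tr(W'^2Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $g=e+W$ has densities $(e,e^3-\sigma^3)$, then $T(W)\ge\sigma^3$ by \eqref{expand}. Hence $s(e,e^3)-s(e,t)\ge\mathcal E^{1/3}\sigma^2/4v$.

Conversely, let $W$ be any kernel with $T(W)>0$. For small $\sigma$, continuity gives $\tau\sim\sigma T(W)^{-1/3}$ with $T(W^\tau)=\sigma^3$. The graphon $e+W^\tau$ has densities $(e,t)$, and $E(W^\tau)\sim E(W)T(W)^{-2/3}\sigma^2$. So the limit in (a) exists, and
\begin{equation}\label{CE}
\lim_{\sigma\downarrow0}\frac{s(e,e^3)-s(e,t)}{\sigma^2}=C(e)=\frac{\mathcal E^{1/3}}{4v}.
\end{equation}

For the lower bound on $\mathcal E$, expand the cubes and discard terms of known sign:
\[
\rho\,T(W)\le \Tr W_-^3+3\rho\Tr(W_-W_+^2)\le\Tr(W_-+\sqrt\rho\,W_+)^3 .
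\]
By Lemma \ref{phi}, $\|W_-\|^2+\rho\|W_+\|^2\le E(W)$. So the right side is at most $E(W)^{3/2}$, and $\mathcal E\ge\rho^2$.

For the upper bound, take disjoint intervals $A$ and $B$ of lengths $V$ and $\rho\gamma/(\delta^2V)$, with $V$ large. Let
\begin{equation}\label{hub}
W=-\rho/V\ \text{ on }A\times A,\qquad W=\delta\ \text{ on }A\times B,\qquad W=0\ \text{ on }B\times B .
\end{equation}
Since $\Phi(\delta)=\rho\delta^2$,
\[
T(W)=\rho^3+3\rho^2\gamma=E_*,\qquad E(W)=V^2\Phi(-\rho/V)+2\rho^2\gamma=E_*+O(1/V).
\]
Thus $\mathcal E\le E_*$.
\end{proof}

Now apply Lemma \ref{balance} to \eqref{hub} with $V=\sigma^{-1/2}$, choosing $\tau$ so that $T(W^\tau)=\sigma^3$. Both $1/V$ and $a$ are $O(\sigma^{1/2})$. This proves the upper bound in \eqref{sharp}, for every $e<1/2$. By \eqref{CE}, it remains to show that $\mathcal E\ge E_*$ in the two ranges of part (b).

\subsection{The range $3/7\le e<1/2$}
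Here $\delta\le1/7$, $v\ge12/49$ and $c\le7/36$. Also $\gamma\le1/72$, because $\rho\ge(1-\delta^2)(1+\delta^2/3)$.

We first show that for $-e\le u\le1-e$ and every real $w$,
\begin{equation}\label{point}
u^2-\Phi(u)\le cw^3+(0.3+c|w|)(u-w)^2 .
\end{equation}
Indeed, $u^3-w^3=3u^2(u-w)-(2u+w)(u-w)^2$ and
\[
3cu^2(u-w)-\tfrac83vu^4\le\frac{27c^2}{32v}(u-w)^2 .
\]
Since $27c^2/(32v)+2ec<0.131+0.167$, inequality \eqref{point} follows from \eqref{taylor}.

We separate the vertices according to the norms of their rows. Given a kernel $W$, let $A=\{x:\|W_x\|^2\le5/2\}$ and let $B$ be its complement. For $y\in B$ let $h_y$ be the restriction of $W_y$ to $A$, and put
\[
b(y)=\|h_y\|,\qquad Y=\int_Bb,\qquad M=\int_Bb^2 .
\]

\begin{prop}\label{near}
Suppose that $E(W)=E_*$ and that $\eta:=\frac23(E_*-T(W))$ is at most $\gamma^2/100$. Then $\eta\ge0$. Moreover $Y^2=O(\eta)$, $\Gamma_{AB}=O(\eta)$ and $M=\rho\gamma+O(\sqrt\eta)$.
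\end{prop}

Any nonzero kernel can be dilated to have $E=E_*$, and then the proposition gives $T\le E_*$. Hence $\mathcal E\ge E_*$.

\begin{proof}
\emph{Step 1: counting triangles.} We have $\|W\|^2\le1/\rho<1.015$, so $|B|\le0.406$. Since $|W|\le4/7$, the restriction $W_{BB}$ has norm at most $0.232$, and $b^2\ge7/3$ on $B$. In particular
\begin{equation}\label{YM}
Y^2\le\tfrac37M^2 .
\end{equation}
Let $-P$ be the negative spectral part of the restriction $W_{AA}$. Let $P$ have eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ and orthonormal eigenfunctions $f_i$, and put $\alpha=(\Tr P^3)^{1/3}$.

Write $T=T_{AAA}+3T_{AAB}+3T_{ABB}+T_{BBB}$ according to where the three vertices lie. Then
\[
T_{AAA}\le\alpha^3,\quad T_{AAB}\le\alpha M,\quad T_{ABB}\le\tfrac12Y^2,\quad T_{BBB}\le\min(0.013,\tfrac14E_{BB}).
\]
For the third bound, note that $T_{ABB}=-\iint_{B\times B}W(y,y')\langle h_y,h_{y'}\rangle$, that $|W-\delta/2|\le1/2$, and that $\iint\langle h_y,h_{y'}\rangle\ge0$.

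Since $M\le0.508-\alpha^2/2$, these bounds give
\[
T\le1.524\alpha-\tfrac12\alpha^3+\tfrac9{14}(0.508-\tfrac12\alpha^2)^2+0.013 .
\]
The right side increases on $[0,3/4]$ and is less than $0.98$ at $3/4$, while $T>0.999$. Hence $\alpha>3/4$.

\emph{Step 2: the cost of $A\times A$.} Each row of $P$ is an orthogonal projection of a row of $-W_{AA}$. So the kernel of the operator $P^2$ is bounded by $5/2$, and $|f_1|\le\sqrt{5/2}/\lambda_1$.

For $|w|\le10/3$, \eqref{point} gives $\Phi(u)\ge2uw-w^2-cw^3$. Apply this with $w=-P^2(x,y)/\alpha$. We have $\Tr P^4\le\lambda_1\alpha^3$. With $m=\int f_1^3$ we also have
\[
\iint [P^2(x,y)]^3\,dx\,dy=\sum_{i,j,k}\lambda_i^2\lambda_j^2\lambda_k^2\Big(\int f_if_jf_k\Big)^2\ge\lambda_1^6m^2 .
\]
Therefore
\begin{equation}\label{AA}
E_{AA}-\alpha^2\ge\alpha(\alpha-\lambda_1)+c\lambda_1^6m^2/\alpha^3 .
\end{equation}
Put
\[
\Delta=E_*-\alpha^2-2\rho M=(E_{AA}-\alpha^2)+2\Gamma_{AB}+E_{BB}\ge0,\qquad \beta=|\alpha-\rho| .
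\]
From $\Delta\ge0$ we get $M\le\gamma+\beta$. Eliminating $M$ gives the identity
\[
\tfrac23(\alpha^3+3\alpha M-E_*)=-\frac{(3-2\rho)(\alpha+2\rho)}{3\rho}\beta^2-\frac\alpha\rho\Delta .
\]

Let $h_y^\perp=h_y-\langle h_y,f_1\rangle f_1$ and $K=\int_B\|h_y^\perp\|^2$. Then $T_{AAB}\le\alpha M-(\alpha-\lambda_2)K$, so the identity and Step 1 give
\begin{equation}\label{budget0}
0.9\beta^2+\alpha\Delta-\tfrac16E_{BB}+2(\alpha-\lambda_2)K\le Y^2+\eta .
\end{equation}
By \eqref{AA} it follows that
\begin{equation}\label{budget}
0.9\beta^2+\alpha^2(\alpha-\lambda_1)+\frac{c\lambda_1^6m^2}{\alpha^2}+2\alpha\Gamma_{AB}+2(\alpha-\lambda_2)K\le Y^2+\eta .
\end{equation}

All terms on the left are nonnegative. By \eqref{YM}, $0.9\beta^2\le\frac37(\gamma+\beta)^2+\gamma^2/100$, which forces $\beta\le2.25\gamma$. So $k:=M/\gamma\le3.25$ and $\alpha\ge0.954$, and the right side of \eqref{budget} is less than $0.0009$. It follows that $\lambda_1\ge\alpha-0.001\ge0.953$ and $\lambda_2^3\le\alpha^3-\lambda_1^3\le0.0027$.

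Set $\mu=\sqrt{0.8c}\,|m|$ and $\Sigma=1.9\,\Gamma_{AB}+1.6K$. Then \eqref{budget} yields
\begin{equation}\label{slack}
\mathcal S:=0.9\beta^2+\mu^2+\Sigma\le Y^2+\eta .
\end{equation}

\emph{Step 3: the cost of the hubs.} For $y\in B$ apply \eqref{point} with $u=h_y(x)$ and $w=\langle h_y,f_1\rangle f_1(x)$. Since $|w|\le1.66\,b(y)$, integrating over $A$ gives
\[
\gamma b^2-\int_A\Gamma(h_y)\le c|m|\,b^3+(0.3+0.323\,b)\|h_y^\perp\|^2 .
\]
Divide by $b\ge\sqrt{7/3}$ and integrate over $B$. This gives
\[
\gamma Y\le c|m|M+0.52K+0.66\,\Gamma_{AB}\le\tfrac12\mu M+0.35\,\Sigma .
\]
Multiplying by $Y/\gamma$, which is at most $0.655k$, we obtain
\[
Y^2\le\tfrac12k\mu Y+0.23\,k\Sigma .
\]

If $k\le1.8$, use $\frac12k\mu Y\le\frac12Y^2+\frac18k^2\mu^2$ to get $Y^2\le0.83(\mu^2+\Sigma)$. If $1.8\le k\le3.25$, then $0.23k\le0.75$ and $0.3275k^2\le1.7(k-1)$. Since $(k-1)\gamma\le\beta$,
\[
\tfrac12k\mu Y\le0.3275\,k^2\gamma\mu\le1.7\beta\mu\le0.9\,(0.9\beta^2+\mu^2).
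\]

In both cases $Y^2\le0.9\,\mathcal S$, so \eqref{slack} gives $\mathcal S\le10\eta$. Hence $\eta\ge0$, and $Y^2$, $\Gamma_{AB}$ and $\beta^2$ are $O(\eta)$. So is $\Delta$, by \eqref{budget0} and $E_{BB}\le\Delta$. The estimate for $M$ now follows from the definition of $\Delta$.
\end{proof}

\subsection{The range $e\le1/50$}
Here $\delta\ge0.96$, $L\ge3.89$ and $\rho\le0.159$. By monotonicity in $\rho$ we also have
\[
\sqrt{E_*}\le0.261,\qquad E_*/\rho\le0.4263,\qquad E_*/(\gamma\rho)\le0.507 .
\]
We need four more properties of $\Phi$. The second is a Bernoulli relative of Fathi's symmetrized transport inequality \cite{F}.

\begin{lem}\label{four}
For $-e<u,u'<1-e$ the following hold.
\begin{enumerate}
\item[(i)] $u\le\sqrt{\Gamma(u)/\gamma}+c\,\Phi(u)/\gamma$.
\item[(ii)] $-2uu'\le\Phi(u)+\Phi(u')$.
\item[(iii)] $\frac12\Phi'(u)\ge e(L+2)u$ if $u\ge0$.
\item[(iv)] $u-\frac12\Phi'(u)$ is at least $\frac32cu^2$ if $u\le0$, and is nonnegative if $0\le u\le\delta$.
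\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $u>0$. Taylor's formula and Jensen's inequality give
\[
\frac{\Phi(u)}{u^2}\ge\int_0^1\frac{2(1-r)\,dr}{1+3cru}\ge\frac1{1+cu}.
\]
Hence $\Gamma(u)/\gamma\ge u\,(u-c\Phi(u)/\gamma)$, and (i) follows.

(ii) We may assume $u'=-vz$ with $z\ge0$. The maximum of $2vzu-\Phi(u)$ over $u$ is $2v\Lambda(z)$, where $\Lambda(z)=\ln(1-e+e\exp z)-ez$. Both $2v\Lambda(z)$ and $\Phi(-vz)$ vanish at $0$ together with their first derivatives. Their second derivatives, divided by $2v^2$, satisfy
\[
\frac{\exp z}{(1-e+e\exp z)^2}\le\exp(\delta z)\le\frac1{(1-(1-e)z)(1+ez)} .
\]

(iii) The function $\Phi'/2v$ is concave on $[0,\delta/2]$ and runs from $0$ to $L$ there. It has slope at least $4$ everywhere. Since $L\ge2$, it lies above $(L+2)u/(1-e)$.

(iv) Use $\Phi''''>0$ for $u\le0$, and $\Phi''\le2$ on $[0,\delta]$.
\end{proof}

For a kernel $W$ define
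\[
S(x,y)=-\langle W_x,W_y\rangle,\qquad \varepsilon(x)=\int\Phi(W_x).
\]

\begin{lem}\label{crit}
If $\mathcal E<E_*$, there is a nonzero step kernel with $E(W)<E_*$ such that, for all $x$ and $y$,
\begin{equation}\label{EL}
S(x,y)=\tfrac12\Phi'(W(x,y)),\qquad \varepsilon(x)\le-\langle W_x,WW_x\rangle .
\end{equation}
\end{lem}

\begin{proof}
By approximation and dilation, some kernel on $[0,1]^2$ with finitely many steps, say $n$, has $T/E^{3/2}>E_*^{-1/2}$. For small $\eta>0$, maximize $T/E^{3/2-\eta}$ over the $n$-step kernels on $[0,1]^2$, varying both the values and the lengths of the steps. This is a continuous function on a compact set if it is taken to be $0$ when $E=0$. Since $E\le1$, for small $\eta$ the maximizer satisfies
\[
(1-2\eta/3)\,T/E^{3/2}>E_*^{-1/2}.
\]

Discard the empty steps. The values lie in $(-e,1-e)$, because $\Phi'$ is infinite at the endpoints. Stationarity in the values and in the lengths gives
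\[
\frac{3S}{T}=\Big(\frac32-\eta\Big)\frac{\Phi'(W)}E,\qquad -\frac{3\langle W_x,WW_x\rangle}T-(3-2\eta)\frac{\varepsilon(x)}E=2\eta ,
\]
where the constant $2\eta$ is found by integrating over $x$. Now dilate so that $E=(1-2\eta/3)T$.
\end{proof}

\begin{prop}\label{small}
No nonzero step kernel with $E(W)<E_*$ satisfies \eqref{EL}.
\end{prop}

\begin{proof}
Suppose that $W$ is such a kernel. Choose $z$ to maximize $\varepsilon$, and write
\[
\varepsilon=\varepsilon(z),\qquad h=W_z,\qquad p=\|h_+\|,\qquad n=\|h_-\| .
\]
Let $U=\{h>0\}$, with complement $U'$. We have $n^2\le\varepsilon$ and $\|W_-\|\le0.261$, so \eqref{EL} forces $p>0$. Put $f=h_+/p$ and $\alpha=-\langle f,Wf\rangle$. By Lemma \ref{four}(ii), $S\le\varepsilon$ everywhere.

\emph{Step 1: a lower bound for $\alpha$.} Expand the second part of \eqref{EL} at $z$. Use Lemma \ref{four}(i) on $U\times U'$, together with $h_-\le e$ and $2E_{UU'}\le E_*$. This gives
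\begin{equation}\label{row}
\varepsilon\le\alpha p^2+0.261n^2+2pn\sqrt{\Gamma_{UU'}/\gamma}+\kappa\varepsilon,\qquad \kappa=\frac{ceE_*\max h}{\gamma\varepsilon}.
\end{equation}
By \eqref{EL} and Lemma \ref{four}(iii), $\max h\le\varepsilon/(e(L+2))$. Also $\max h\le1-e$ and $\varepsilon\ge\rho p^2$. Hence
\begin{equation}\label{kappa}
\kappa\le\frac{2L\rho}{3(L+2)}\Big(2+\frac1\gamma\Big)\le0.224,\qquad \kappa\le\frac{0.169}{p^2}.
\end{equation}
The middle expression decreases in $L$, so it suffices to evaluate it at $e=1/50$.

Let $h_1=3\delta/4$ and $\zeta=\int f^2(1-h/h_1)_+$. Since $(1-4r/3)_+\le\frac43(1-r)^2$, \eqref{well} gives $\int\Phi(h_+)\ge\rho p^2(1+\zeta)$. Insert $\varepsilon\ge\rho p^2(1+\zeta)+n^2$ in \eqref{row} and complete the square in $n$, using $1-\kappa-0.261\ge0.515$. We obtain
\begin{equation}\label{alpha}
\alpha\ge\rho a-2.31\,\Gamma_{UU'},\qquad a=(1-\kappa)(1+\zeta).
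\end{equation}
In particular $\alpha>0$, since otherwise $E\ge2\Gamma_{UU'}\ge0.67\rho>E_*$.

\emph{Step 2: a lower bound for $E$.} Let $F(x,y)=f(x)f(y)\ge0$. Then
\[
\|Wf\|^2=-\iint SF=\alpha+\iint(W-S)F .
\]
By Lemma \ref{four}(iv), $W-S\ge\frac32cW_-^2$ except where $S>W>\delta$. On that exceptional set $S-W\le S^2/(4\delta)$ and $F\le(1-e)^2/p^2$. Separating signs and using the Cauchy--Schwarz inequality gives $S(x,y)\le\sqrt{\varepsilon(x)\varepsilon(y)/\rho}$, so $\iint S_+^2\le E_*^2/\rho$.

The exceptional set is empty unless $\varepsilon>\delta$. In that case $\varepsilon\le\|W\|(p^2+n^2)\le0.653(p^2+\varepsilon)$ forces $p^2\ge1/2$. Therefore
\[
2\rho\|Wf\|^2\ge2\rho\alpha+2L\iint FW_-^2-\rho^2\chi,
\]
where $\chi=0.091/p^2$ if $p^2\ge1/2$, and $\chi=0$ otherwise.

Now $E=\rho\|W\|^2+\iint\Gamma(W)$ and $\|W\|^2\ge2\|Wf\|^2-\alpha^2$. Also $\Gamma(W)\ge\gamma W_-^2$ and $\alpha^2\le\iint_{U\times U}W_-^2$. With $w=1-2\rho\ge0.68$ we get
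\begin{equation}\label{Elow}
E\ge2\rho\alpha+\iint_{U\times U}(w+2LF)W_-^2+2\Gamma_{UU'}-\rho^2\chi .
\end{equation}

For $\theta\in\{1,2\}$ we have, pointwise,
\[
(w+2LF)W_-^2\ge2w\theta\rho FW_--w\theta^2\rho^2F^2\Big(1-\frac{2LF}{w+2LF}\Big).
\]
Let $\xi(u)=u/\sqrt{u^2+p^2/(2L)}$. By the Cauchy--Schwarz inequality, the last fraction is at least $\xi(h(x))\xi(h(y))$ on $U\times U$. Since $\xi$ is increasing and concave for $u\ge0$, and $2Lh_1^2\ge4$,
\[
\Big(\int f^2\xi(h)\Big)^2\ge X:=\frac{(1-\zeta)^2}{1+p^2/4}.
\]
So the integral in \eqref{Elow} is at least $2w\theta\rho\alpha-w\theta^2\rho^2(1-X)$.

Insert \eqref{alpha}. The resulting coefficient of $\Gamma_{UU'}$ is positive, because $2.31\rho(1+2w)<1$. Since $E_*=\rho^2(2+w)$, we arrive at
\begin{equation}\label{final}
\frac{E-E_*}{\rho^2}\ge2(a-1)+w\,[2\theta a-\theta^2(1-X)-1]-\chi .
\end{equation}

\emph{Step 3: conclusion.} If $p^2\ge4/3$, take $\theta=1$. The right side of \eqref{final} is then $2(1+w)(a-1)+wX-\chi$. It increases with $\zeta\in[0,1]$, since $(1+w)(1-\kappa)\ge w$. At $\zeta=0$ we have $X\ge1/p^2$, so by \eqref{kappa} it is at least
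\[
[w-0.338(1+w)-0.091]/p^2>0 .
\]

If $p^2<4/3$, take $\theta=2$. Now $a\ge0.776(1+\zeta)$, $X\ge\frac34(1-\zeta)^2$ and $\chi\le0.182$. The bracket in \eqref{final} is at least $1.104-2.896\zeta+3\zeta^2>0$. So the right side is at least $0.12-0.42\zeta+2.04\zeta^2>0$.

In both cases $E>E_*$, a contradiction.
\end{proof}

Lemma \ref{crit} and Proposition \ref{small} give $\mathcal E\ge E_*$. This completes the proof of Theorem \ref{main}. \qed

\section{Other graph models}\label{other}

Let $H$ be a fixed simple graph with $k$ edges. Let $s_H(e,t)$ be the entropy density when the homomorphism density $t(H,\cdot)$ is constrained in place of the triangle density. Theorem \ref{var} holds for $s_H$ as well \cite[Theorem 4.1]{RS2}.

\begin{thm}
If $H$ contains $N\ge1$ triangles and $0<e<1/2$, then
\[
\lim_{t\uparrow e^k}\frac{s_H(e,e^k)-s_H(e,t)}{(e^k-t)^{2/3}}=\frac{C(e)}{(Ne^{k-3})^{2/3}} .
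\]
\end{thm}

\begin{proof}
Let $g=e+W$ have edge density $e$. Let $d$ be the degree function of $W$, and put $r=\|W\|\le1$. Expand
\[
t(H,g)=\sum_{G}e^{k-|G|}\,t(G,W)
\]
over the subsets $G$ of the edges of $H$. A term vanishes if some component of $G$ is a single edge. The triangles contribute $-Ne^{k-3}T(W)$. The stars with at least two edges, centered at a vertex of degree $j\ge2$, contribute
\[
e^{k-j}\int\big[(e+d)^j-e^j-je^{j-1}d\big]\ge e^{k-2}\|d\|^2 .
\]

Every other nonempty $G$ satisfies $|t(G,W)|\le r^4+r^2\|d\|+r\|d\|^2$. To see this, integrate out the leaves named below, take absolute values, and discard edges using $|W|\le1$. A cycle rooted at $x$ has density at most $r\|W_x\|^2$, and this function of $x$ has norm at most $r^2$. There are four cases.
\begin{itemize}
\item If $G$ is disconnected, it contains two disjoint paths of two edges. This gives $r^4$.
\item If $G$ is connected and has no leaf, it contains a cycle of length at least four, or two triangles sharing at most one vertex. This gives $r^4$.
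\item If $G$ has a leaf and a cycle, we get $r^2\|d\|$.
\item If $G$ is a tree other than a star, two of its leaves have distinct neighbors. This gives $r\|d\|^2$.
\end{itemize}

For small $r$ the stars absorb the terms involving $d$, up to $O(r^4)$. Hence
\[
t(H,g)\ge e^k-Ne^{k-3}T(W)-O(r^4),
\]
with equality up to $O(r^4)$ when $d=0$. Lemma \ref{balance} and \eqref{CE} now give the upper bound for the limit. That bound shows that an optimal graphon has $r=O((e^k-t)^{1/3})$. So it satisfies $Ne^{k-3}T(W)\ge(1-o(1))(e^k-t)$, which gives the lower bound.
\end{proof}

\section{Optimizing graphons}\label{opt}

We return to triangles. In the ranges of Theorem \ref{main}(b), the three-block graphon built from \eqref{hub} is optimal to leading order. We do not prove that the exact optimizers have three blocks, but the two results below restrict their form.

\subsection{Two blocks are not enough}
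A graphon is bipodal if it is constant on the four rectangles determined by a partition of $[0,1]$ into two sets.

\begin{thm}
Let $0<e<1/2$. For all sufficiently small $\sigma>0$, no optimal graphon at $(e,e^3-\sigma^3)$ is bipodal.
\end{thm}

\begin{proof}
Suppose that $e+W$ is optimal and bipodal. By Theorem \ref{main}(a),
\[
E(W)\le(E_*^{1/3}+o(1))\sigma^2 ,
\]
so $\|W\|=O(\sigma)$.

Let $\varphi$ be the step function of mean zero and norm one that equals $q\ge1$ on the smaller block and $-1/q$ on the larger. Then
\[
W(x,y)=d_0\,[\varphi(x)+\varphi(y)]+\theta\varphi(x)\varphi(y)
\]
with $\theta=O(\sigma)$, and \eqref{expand} reads $-\sigma^3=\theta^3+3(e+\theta)d_0^2$. Hence $\theta\le-\sigma$ and $d_0=O(\sigma^{3/2})$.

Within the smaller block, $W=2d_0q+\theta q^2\le-\sigma q^2/2$. Since $W\ge-e$, this forces $q=O(\sigma^{-1/2})$. The other two values of $W$ are then $O(\sigma)$. Thus $\max W=O(\sigma)$, and \eqref{taylor} gives
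\[
E(W)\ge(1-O(\sigma))\|W\|^2\ge(1-O(\sigma))\sigma^2 .
\]
This contradicts $E_*<1$.
\end{proof}

\subsection{The size of the remainder}
For $e>1/2$ the entropy has an asymptotic expansion in integer powers of $\sigma$ \cite{NRS1}. Just below $e=1/2$ it does not.

\begin{thm}
Let $3/7\le e<1/2$. There is $c'=c'(e)>0$ such that, for all small $\sigma>0$,
\[
s(e,e^3)-s(e,e^3-\sigma^3)\ge C_*(e)\sigma^2+c'\sigma^{5/2}.
\]
\end{thm}

\begin{proof}
Write the left side as $C_*(e)\sigma^2(1+\xi)$, so that $0\le\xi=O(\sigma^{1/2})$ by \eqref{sharp}. Take an optimal graphon, subtract $e$, and dilate by
\[
V=E_*^{1/3}\sigma^{-1}(1+\xi)^{-1/2}.
\]
This gives a kernel $W$ with $E(W)=E_*$. If $D$ is its degree function, then \eqref{expand} gives
\[
T(W)=E_*(1+\xi)^{-3/2}+3e\|D\|^2 .
\]
So Proposition \ref{near} applies with $\eta\le\xi$. It shows that $\|D\|^2$, $Y^2$ and $\Gamma_{AB}$ are $O(\xi)$, and that $M\to\rho\gamma$ as $\sigma\downarrow0$.

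For $y\in B$ we have
\[
b(y)^2=\delta D(y)-\delta\int_BW_y-\delta\int_Ah_y(1-h_y/\delta).
\]
The middle term is at most $b(y)^2/2$ in absolute value. By \eqref{well}, the square of the last term is $O(V\int_A\Gamma(h_y))$. Hence $\int_Bb^4=O(V\xi)$, and H\"older's inequality gives
\[
M^3\le Y^2\int_Bb^4=O(V\xi^2).
\]
Thus $\xi$ is at least a positive multiple of $V^{-1/2}$, and so of $\sigma^{1/2}$.
\end{proof}

\end{document}
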